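\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\widehat{gl}_2}
\newcommand{\slh}{\widehat{sl}_2}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\pf}{\noindent\textit{Proof}\quad}
\newcommand{\epf}{\quad$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Feigin--Miwa\\[1mm]
Monomial Basis Theorem}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Feigin and Miwa found bases of semi-infinite monomials in level $k$
representations of $\gl$. We prove their theorem using only free fermions
and leading monomials of polynomials. No character formula is needed.
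\end{abstract}

\section{Introduction}

We begin at level $1$. Take a vector space with basis $e_x$ $(x\in\Z)$, and let
$\cF$ be the space with basis
\[
e_{x_1}\wedge e_{x_2}\wedge\cdots,\qquad
x_1>x_2>\cdots,\quad x_{i+1}=x_i-1\ \text{ for } i\gg0 .
\]
It is a direct sum of irreducible representations of $\gl$. Each basis vector
can be read as an infinite product of creation operators. The product has a
prescribed tail, and the only other restriction is an inequality between
neighbouring factors.

Feigin and Miwa \cite{FM} found such a basis at every level $k\geq1$.
Let $\pi_r$ $(0\le r\le k)$ be the irreducible $\slh$-module of level $k$ and
spin $r/2$, and let $\cH_q$ be the bosonic Fock space with zero-mode $q$.
Their vertex operator algebra $A_k$ contains fields
$\varphi_a(z)=\sum_n\varphi_{a,n}z^{-n}$ $(0\le a\le k)$ whose modes act as
\begin{equation}\label{ACT}
\varphi_{a,n}:\ \pi_r\otimes\cH_{(r+2l)/\sqrt{2k}}\longrightarrow
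\pi_{k-r}\otimes\cH_{(r+2l+k)/\sqrt{2k}}\qquad(l\in\Z).
\end{equation}
Fix $r$ and $l$. A {\it path} is a sequence $(a_j,n_j)_{j\ge1}$, with
$0\le a_j\le k$ and $n_j\in\Z$, which satisfies the normal-ordering condition
\begin{equation}\label{NO}
\min(a_j,k-a_{j+1})-n_j+n_{j+1}\ge k\qquad(j\ge1)
\end{equation}
and agrees for large $j$ with the ground state
\begin{equation}\label{GS}
(\bar a_j,\bar n_j)=
\begin{cases}
(k-r,\ (j+1)k/2-r-l)&\text{for odd $j$},\\
(r,\ jk/2-l)&\text{for even $j$}.
\end{cases}
\end{equation}
The main theorem of \cite{FM}, which is Proposition \ref{MAIN} below, says that
the products $\varphi_{a_1,n_1}\varphi_{a_2,n_2}\cdots$ attached to the paths
form a basis of $\pi_r\otimes\cH_{(r+2l)/\sqrt{2k}}$. Here a ground state tail
stands for a highest weight vector.

In this paper we give a short proof of the theorem for all $k$, $r$ and $l$.
There are three things to show. First, the finite normal-ordered products span
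the space generated from a highest weight vector. In \cite{FM} this rests on
the $\slh$-module structure of the space of quadratic expressions and on the
non-degeneracy of certain pairings. Here it comes from differentiating one
polynomial. Second, these products are independent. We keep the products of
determinants used in \cite{FM}, and a rounding formula makes their
triangularity immediate. Third, the spaces so obtained exhaust the
representation. In \cite{FM} this is deduced from the path character formula
of \cite{DJKMO}. We show instead that their union is stable under $\gl$, and
the character formula becomes a corollary. No result of \cite{FM} is assumed.

The following works are the closest to ours.

Semi-infinite monomial bases and their functional models come from Feigin and
Stoyanovsky \cite{FS}; see also Primc \cite{P}. The realization of
$\varphi_a(z)$ in a tensor power of level $1$ modules is taken from \cite{FM}.

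The divisibility used in Proposition \ref{LEAD} appears in Section 3.2 of
Cavey \cite{C}, in the study of line bundles on Hilbert schemes of points.
That paper works with a different term order and with another set of exponents.

The induction on Heisenberg modes in Proposition \ref{EXH} follows Section 2.3
of Feigin, Jimbo and Miwa \cite{FJM}, which treats an algebra built from the
Virasoro series $M(3,p)$. Kenzhaev \cite{K} uses Heisenberg invariance for
lattice vertex superalgebras of rank one. What we add is the identity in
Proposition \ref{VAC}\,(iii), which makes the induction available here, and the
remark that stability under this one Heisenberg algebra is enough.

\section{Vertex operators of level $k$}

In this section we write the fields $\varphi_a(z)$ in terms of free fermions
and compute their action on highest weight vectors.

\subsection{Definition of $\varphi(t,z)$}

Let $\theta_x$ be the operator $e_x\wedge{}$ on $\cF$, and let
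$|x\rangle=e_{x-1}\wedge e_{x-2}\wedge\cdots$. Then $\theta_y|x\rangle=0$ for
$y<x$, and $\theta_x|x\rangle=|x+1\rangle$. Writing $X=(t,z)$, we put
\[
\theta_a(z)=\sum_{u\in\Z}\theta_{2u+a}z^u,\quad
\xi_{2u+a}(X)=t^az^u\quad(a=0,1),\qquad
\theta(X)=\sum_{x\in\Z}\xi_x(X)\theta_x .
\]
We quote two standard facts (see \cite{KR}, Lectures 4, 5 and 9).

(a) The maps $e_{2u+b}\mapsto e_{2(u-n)+a}$ $(a,b\in\{0,1\})$ induce operators
$E_{ab}(n)$ on $\cF$, normalized by $E_{aa}(0)|0\rangle=0$. They form a level
$1$ representation of $\gl$, and
$[E_{ab}(n),\theta_c(z)]=\delta_{bc}z^n\theta_a(z)$. For the Hermitian form in
which the wedges are orthonormal, $E_{ab}(n)$ is adjoint to $E_{ba}(-n)$.
We write
\begin{gather*}
E_n=E_{01}(n),\quad F_n=E_{10}(n),\quad H_n=E_{00}(n)-E_{11}(n),\\
b_n=E_{00}(n),\qquad
\Gamma(z)=\exp\Bigl(\sum_{n>0}\frac{b_{-n}}{n}z^n\Bigr).
\end{gather*}

(b) The boson--fermion correspondence, applied to the fermions of even index,
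gives
\begin{equation}\label{BF}
\theta_0(z)|x\rangle=z^{\ce{x/2}}\,\Gamma(z)\,\theta_{2\ce{x/2}}|x\rangle .
\end{equation}

Now let $\gl$ act diagonally, with level $k$, on the ordinary (ungraded) tensor
power $\cF^{\otimes k}$.

\begin{dfn}
The fields $\varphi_a(z)=\sum_n\varphi_{a,n}z^{-n}$ on $\cF^{\otimes k}$ are
given by
\[
\varphi(X)=\sum_{a=0}^kt^a\varphi_a(z)=\theta(X)\otimes\cdots\otimes\theta(X).
\]
\end{dfn}

Proposition \ref{ID} will identify them with the fields of \cite{FM}. With
$\varphi_{-1}(z)=\varphi_{k+1}(z)=0$, the Leibniz rule gives
\begin{equation}\label{COM}
\begin{aligned}
{}[b_n,\varphi_a(z)]&=(k-a)z^n\varphi_a(z),&
[E_n,\varphi_a(z)]&=(k-a+1)z^n\varphi_{a-1}(z),\\
[E_{11}(n),\varphi_a(z)]&=az^n\varphi_a(z),&
[F_n,\varphi_a(z)]&=(a+1)z^n\varphi_{a+1}(z).
\end{aligned}
\end{equation}

It pays to relabel the modes. Let $J=\{(u,v)\in\Z^2;\ u\le v\le u+k\}$, ordered
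componentwise. For $\beta=(u,v)\in J$ put
\[
\varphi[\beta]=\varphi_{v-u,-u},\qquad X^\beta=t^{v-u}z^u,\qquad
\beta^+=(v,u+k).
\]
The map $\beta\mapsto\beta^+$ is a bijection of $J$, and $\beta^+\ge\beta$.
We have $\varphi(X)=\sum_\beta\varphi[\beta]X^\beta$ and
\begin{equation}\label{MODE}
\varphi[u,v]=\sum\theta_{y_0}\otimes\cdots\otimes\theta_{y_{k-1}},
\quad\text{summed over }\ \sum_j\fl{y_j/2}=u,\ \ \sum_j\ce{y_j/2}=v .
\end{equation}
For $\beta_j=(-n_j,a_j-n_j)$, the condition (\ref{NO}) becomes
\begin{equation}\label{NO2}
\beta_j\ge\beta_{j+1}^+ .
\end{equation}

\subsection{Highest weight vectors}

For $\alpha=(u,v)\in J$ we define
\[
x_j(\alpha)=\Bigl\lfloor\frac{u+j}{k}\Bigr\rfloor+
\Bigl\lfloor\frac{v+j}{k}\Bigr\rfloor\quad(0\le j<k),\qquad
\omega_\alpha=|x_0(\alpha)\rangle\otimes\cdots\otimes|x_{k-1}(\alpha)\rangle .
\]
The two summands differ by $0$ or $1$, so they equal $\fl{x_j(\alpha)/2}$ and
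$\ce{x_j(\alpha)/2}$. Since $\sum_{j=0}^{k-1}\fl{(m+j)/k}=m$ for $m\in\Z$, we get
\begin{equation}\label{SUM}
\sum_j\fl{x_j(\alpha)/2}=u,\qquad\sum_j\ce{x_j(\alpha)/2}=v,\qquad
\prod_j\xi_{x_j(\alpha)}(X)=X^\alpha .
\end{equation}
In particular, exactly $v-u$ of the $x_j(\alpha)$ are odd. The definition also
shows that
\begin{equation}\label{MON}
x_j(\alpha^+)=x_j(\alpha)+1,\qquad
x_j(\beta)\ge x_j(\alpha)\ \text{ if }\beta\ge\alpha .
\end{equation}

\begin{prop}\label{VAC}
Let $\alpha=(u,v)\in J$ and $r=v-u$.

\noindent$(i)$ We have $\varphi[\alpha]\omega_\alpha=\omega_{\alpha^+}$, and
$\varphi[\beta]\omega_\alpha$ is orthogonal to $\omega_{\alpha^+}$ for
$\beta\ne\alpha$.

\noindent$(ii)$
$\varphi_0(z)\omega_\alpha=z^v\,\Gamma(z)\,E_{-1}^r\omega_{\alpha^+}/r!$.

\noindent$(iii)$
$\varphi[u,u+k]\,\varphi_0(z)\omega_\alpha
=(-1)^rz^v\,\Gamma(z)\,\omega_{\alpha^{++}}$.
\end{prop}

\pf
Write $x_j=x_j(\alpha)$. A term of (\ref{MODE}) kills $\omega_\alpha$ unless
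$y_j\ge x_j$ for all $j$, and it yields a multiple of $\omega_{\alpha^+}$ that
is non-zero only if $y_j=x_j$ for all $j$. By (\ref{SUM}) this last term belongs
to $\varphi[\alpha]$. It is the only surviving term of $\varphi[\alpha]$, because
there $\sum y_j=u+v=\sum x_j$. This proves (i).

The tensor product of the identities (\ref{BF}) is
\[
\varphi_0(z)\omega_\alpha=z^v\,\Gamma(z)\,\eta,\qquad
\eta=\bigotimes_j\theta_{2\ce{x_j/2}}|x_j\rangle .
\]
If $x$ is even, then $\theta_{2\ce{x/2}}|x\rangle=|x+1\rangle$, and $E_{-1}$
kills this vector. If $x$ is odd, then
$\theta_{2\ce{x/2}}|x\rangle=E_{-1}|x+1\rangle$, and again $E_{-1}$ kills it.
Hence $E_{-1}^r\omega_{\alpha^+}=r!\,\eta$, which is (ii).

The operator $\varphi[u,u+k]$ is a mode of $\varphi_k(z)$. So it commutes with
$\Gamma(z)$, and all the $y_j$ in (\ref{MODE}) are odd. The first vacant odd
index in the $j$-th factor of $\eta$ is $2\fl{x_j/2}+1$. By (\ref{SUM}), only
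the term with $y_j=2\fl{x_j/2}+1$ for all $j$ survives on $\eta$. Now (iii)
follows from
$\theta_{2\fl{x/2}+1}\theta_{2\ce{x/2}}|x\rangle=(-1)^x|x+2\rangle$.
\epf

\subsection{Representations}

The operators $E_0$ and $E_{ab}(n)$ $(n>0)$ lower the indices of the $e_x$, so
they kill $\omega_\alpha$. By (\ref{SUM}), $E_{00}(0)$ and $E_{11}(0)$ act on
$\omega_{(u,v)}$ by $v$ and $u$. Thus $L_\alpha=U(\gl)\omega_\alpha$ is a highest
weight module. It is unitary, hence irreducible. With
$I_n=(E_{00}(n)+E_{11}(n))/\sqrt{2k}$ as the Heisenberg generators, we have
\begin{equation}\label{LA}
L_\alpha\simeq\pi_r\otimes\cH_{(r+2l)/\sqrt{2k}}\qquad
\text{for }\alpha=(l,l+r).
\end{equation}
We fix the isomorphism by sending $\omega_\alpha$ to the standard highest weight
vector.

In \cite{FM}, the field in (\ref{ACT}) is defined as the product of
$z^{-r/2}$, a normalized spin $k/2$ intertwiner of $\slh$, and the bosonic vertex
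operator of charge $\sqrt{k/2}$. By that definition it obeys (\ref{COM}), and its
matrix element between the highest weight vectors is $\delta_{a,r}z^l$.

\begin{prop}\label{ID}
The modes of $\varphi_a(z)$ map $L_\alpha$ to $L_{\alpha^+}$. Under $(\ref{LA})$
they are the operators $(\ref{ACT})$ of {\rm\cite{FM}}.
\end{prop}

\pf
By Proposition \ref{VAC}\,(ii), the coefficients of $\varphi_0(z)\omega_\alpha$
lie in $L_{\alpha^+}$. Since
$F_1\varphi_a(z)\omega_\alpha=(a+1)z\varphi_{a+1}(z)\omega_\alpha$, the same is
true for every $a$. Then (\ref{COM}) extends this from $\omega_\alpha$ to
$L_\alpha$.

Fields from $L_\alpha$ to $L_{\alpha^+}$ that obey (\ref{COM}) are determined by
their matrix elements between the highest weight vectors: in any other matrix
element, move the lowering operators to the left and the raising operators to
the right. By Proposition \ref{VAC}\,(i), ours are $\delta_{a,r}z^l$.
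\epf

\subsection{Quadratic relations}

Fix $\alpha\in J$ and $s\ge0$, and let $X_i=(t_i,z_i)$. For
$p=(\beta_1,\ldots,\beta_s)\in J^s$ write
$\varphi[p]=\varphi[\beta_1]\cdots\varphi[\beta_s]$ and
$X^p=X_1^{\beta_1}\cdots X_s^{\beta_s}$. Let $\cC_s(\alpha)$ be the space of
$f\in\C[t_1,z_1^{\pm1},\ldots,t_s,z_s^{\pm1}]$ with the following properties.

\smallskip
(C1) $f$ involves only monomials $X^p$ with $\beta_i\in J$ and
$\beta_i\ge\alpha$ for all $i$.

(C2) Exchanging $X_i$ and $X_m$ $(i\ne m)$ multiplies $f$ by $(-1)^k$.

(C3) $f$ lies in the $k$-th power of the ideal $(t_i-t_m,z_i-z_m)$ for all
$i\ne m$.
\smallskip

\noindent
We use total degree in $z_1,\ldots,z_s$ as the grading. By (C1), each graded
piece of $\cC_s(\alpha)$ is finite-dimensional. Consider the series
\[
\Phi=\varphi(X_1)\cdots\varphi(X_s)\omega_\alpha
=\sum_pX^p\,\varphi[p]\omega_\alpha .
\]

\begin{prop}\label{DET}
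In the basis of tensor products of wedges, the non-zero coordinates of $\Phi$ are
\[
\Delta_y=\prod_{j=0}^{k-1}\det\bigl(\xi_{y_{ij}}(X_m)\bigr)_{1\le i,m\le s},
\qquad y_{1j}>\cdots>y_{sj}\ge x_j(\alpha).
\]
They belong to $\cC_s(\alpha)$, and so does each homogeneous component of
$\lambda(\Phi)$, for any linear functional $\lambda$ on $\cF^{\otimes k}$.
\end{prop}

\pf
The formula is the tensor product of the expansions
\[
\theta(X_1)\cdots\theta(X_s)|x\rangle=\sum_{y_1>\cdots>y_s\ge x}
\det\bigl(\xi_{y_i}(X_m)\bigr)\,\theta_{y_1}\cdots\theta_{y_s}|x\rangle .
\]
Property (C1) follows from $y_{ij}\ge x_j(\alpha)$ and (\ref{SUM}). Each of the
$k$ determinants is skew-symmetric and vanishes at $X_i=X_m$, which gives (C2)
and (C3). Finally, the $\Delta_y$ are homogeneous, and only finitely many have a
given degree.
\epf

\section{Correlation functions and the monomial basis}

In this section we find the leading monomials of $\cC_s(\alpha)$, deduce the
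basis of finite products, and pass to the limit.

\subsection{Leading monomials}

We order monomials lexicographically by their exponents of
$z_1,t_1,z_2,t_2,\ldots$, read in this sequence. The leading (largest) monomial
of a product is then the product of the leading monomials.

\begin{dfn}
A sequence $p=(\beta_1,\ldots,\beta_s)\in J^s$ is admissible over $\alpha$ if
$\beta_i\ge\beta_{i+1}^+$ for $1\le i<s$ and $\beta_s\ge\alpha$. The empty
sequence is admissible.
\end{dfn}

\begin{prop}\label{LEAD}
$(i)$ The leading monomial of a non-zero $f\in\cC_s(\alpha)$ is $X^p$ for an
admissible $p$.

\noindent$(ii)$ For every admissible $p$, some $\Delta_y$ has leading term $X^p$.
\end{prop}

\pf
(i) Let $X^p$ be the leading monomial. By (C1), $\beta_s\ge\alpha$. Fix $i<s$,
write $(t,z)$ and $(t',z')$ for $X_i$ and $X_{i+1}$, and let
$\beta_i=(u,u+a)$, $\beta_{i+1}=(u',u'+b)$, $d=u-u'$. The inequality
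$\beta_i\ge\beta_{i+1}^+$ which we must prove reads
\begin{equation}\label{GOAL}
b\le d,\qquad a\ge k-d .
\end{equation}

Take the coefficient of $\prod_{m\ne i,i+1}X_m^{\beta_m}$ in $f$, and let $g$ be
its homogeneous part of degree $u+u'$ in $z,z'$. Then $g$ satisfies (C1)--(C3) in
the two remaining pairs of variables, and its leading monomial is
$z^ut^a(z')^{u'}(t')^b$. The exponents of $z$ in $g$ are at most $u$. By (C2) so
are those of $z'$, and hence all these exponents are at least $u'$. Therefore
$d\ge0$, and $G=g/(zz')^{u'}$ is a polynomial, homogeneous of degree $d$ in
$z,z'$.

If $d\ge k$, then (\ref{GOAL}) is clear. Suppose $d<k$. The coefficient of $z^d$
in $G$ is
\[
P(t,t')=\frac1{d!}\,\frac{\partial^dG}{\partial z^d},
\]
and its leading monomial is $t^a(t')^b$. By (C3), $P$ lies in
$(t-t',z-z')^{k-d}$. It does not depend on $z,z'$, so $P=(t-t')^{k-d}Q(t,t')$ for
a polynomial $Q$. Since $P$ has degree at most $k$ in $t'$, $Q$ has degree at most
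$d$ in $t'$. Thus $t^a(t')^b$ is $t^{k-d}$ times a monomial of degree at most $d$
in $t'$, which is (\ref{GOAL}).

(ii) Put $y_{ij}=x_j(\beta_i)$. By (\ref{MON}),
$y_{1j}>\cdots>y_{sj}\ge x_j(\alpha)$. The monomials $\xi_x$ increase with $x$, so
the leading term of each determinant is its diagonal term. By (\ref{SUM}), the
product of the diagonal terms is $X^p$.
\epf

\subsection{Normal-ordered products}

Let $B_s(\alpha)$ be the span of the vectors $\varphi[p]\omega_\alpha$ with
$p\in J^s$.

\begin{prop}\label{FIN}
The vectors $\varphi[p]\omega_\alpha$, with $p\in J^s$ admissible over $\alpha$,
form a basis of $B_s(\alpha)$.
\end{prop}

\pf
Suppose that a functional $\lambda$ kills these vectors. The homogeneous
components of $\lambda(\Phi)$ lie in $\cC_s(\alpha)$ and contain no admissible
monomial, so they vanish by Proposition \ref{LEAD}\,(i). Hence $\lambda$ kills
$B_s(\alpha)$, and the vectors span.

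By Proposition \ref{LEAD}\,(ii), for each admissible $p$ there is a coordinate
which is $1$ on $\varphi[p]\omega_\alpha$ and $0$ on $\varphi[p']\omega_\alpha$
whenever $X^{p'}>X^p$. Applied to the smallest term of a linear relation, it shows
that there is no such relation.
\epf

\noindent{\it Remark.}\quad
The defining relations found in \cite{FM} come with this proof. By Proposition
\ref{LEAD}, the $\Delta_y$ span $\cC_s(\alpha)$. So $\cC_s(\alpha)$ is the graded
dual of $B_s(\alpha)$, that is, (C1)--(C3) express all linear relations among the
$\varphi[p]\omega_\alpha$. One may replace (C3) by the relations
$\varphi_0(z)\partial_z^m\varphi_0(z)=0$ $(m<k)$ together with their transforms
under $\slh$. These hold on $\cF^{\otimes k}$, because $\varphi_0(z)\varphi_0(z')$
is divisible by $(z-z')^k$. Conversely,
$\exp\mathrm{ad}(\sigma F_0+\tau F_1)$ takes $\varphi_0(z)$ to
$\varphi(\sigma+\tau z,z)$. So they force a zero of order $k$ at $X_i=X_m$ along
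every line $t=\sigma+\tau z$, and this implies (C3).

\subsection{Semi-infinite products}

Fix $r$ and $l$. Define $\alpha_i\in J$ $(i\in\Z)$ by $\alpha_0=(l,l+r)$ and
$\alpha_{i+1}^+=\alpha_i$, and write $\omega_i=\omega_{\alpha_i}$. Then
\[
\alpha_1=(l+r-k,l),\qquad\alpha_{i+2}=\alpha_i-(k,k).
\]
So $\alpha_j=(-\bar n_j,\bar a_j-\bar n_j)$ is the ground state (\ref{GS}). By
(\ref{NO2}), a path is a sequence $(\beta_j)_{j\ge1}$ in $J$ with
$\beta_j\ge\beta_{j+1}^+$ for all $j$ and $\beta_j=\alpha_j$ for large $j$.

By Proposition \ref{VAC}\,(i) we have $\varphi[\alpha_{s+1}]\omega_{s+1}=\omega_s$.
Hence $B_s(\alpha_s)\subset B_{s+1}(\alpha_{s+1})$, and the vector
\begin{equation}\label{INF}
\varphi[\beta_1]\varphi[\beta_2]\cdots:=
\varphi[\beta_1]\cdots\varphi[\beta_s]\,\omega_s\qquad
(\beta_j=\alpha_j\text{ for }j>s)
\end{equation}
does not depend on the choice of $s$.

\begin{prop}\label{EXH}
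$L_{\alpha_0}=\bigcup_{s\ge0}B_s(\alpha_s)$.
\end{prop}

\pf
Let $\cA$ be the unital algebra generated by the $\varphi[\beta]$, and put
$M=\sum_{i\in\Z}\cA\omega_i$. The elements $Y\in\gl$ with $YM\subset M$ form a Lie
subalgebra $\mathfrak s$. Since $[Y,\cA]\subset\cA$ by (\ref{COM}), an element $Y$
lies in $\mathfrak s$ as soon as $Y\omega_i\in M$ for all $i$. Thus $\mathfrak s$
contains the central element, $E_0$, $F_1$ and the $b_n$ with $n\ge0$.

Let $n\ge1$, and assume that $b_{-1},\ldots,b_{-n+1}\in\mathfrak s$. Proposition
\ref{VAC}\,(iii) with $\alpha=\alpha_{i+2}$ shows that all coefficients of
$\Gamma(z)\omega_i$ lie in $M$. The coefficient of $z^n$ is
\[
\tfrac1n\,b_{-n}\omega_i+(\text{a polynomial in }b_{-1},\ldots,b_{-n+1})\,\omega_i ,
\]
and the second term is in $M$ by assumption. So $b_{-n}\omega_i\in M$ for all $i$,
and $b_{-n}\in\mathfrak s$. By induction, $\mathfrak s$ contains every $b_n$. The
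relations
\[
E_n=[b_n,E_0],\quad F_n=[F_1,b_{n-1}],\quad H_n=[E_n,F_0],\quad
E_{11}(n)=b_n-H_n
\]
now give $\mathfrak s=\gl$. Therefore $L_{\alpha_0}\subset M$.

Finally, $M$ is the sum of the spaces $B_s(\alpha_i)$, and
$B_s(\alpha_i)\subset L_{\alpha_{i-s}}$ by Proposition \ref{ID}. The eigenvalues of
$I_0$ on the $L_{\alpha_i}$ are distinct. Hence $L_{\alpha_0}$ is the sum of the
$B_s(\alpha_i)$ with $i=s$, and these increase with $s$.
\epf

We have arrived at the theorem of Feigin and Miwa.

\begin{prop}\label{MAIN}
Let $k\ge1$, $0\le r\le k$ and $l\in\Z$. The vectors
$\varphi_{a_1,n_1}\varphi_{a_2,n_2}\cdots$, where $(a_j,n_j)_{j\ge1}$ runs over the
paths, form a basis of $\pi_r\otimes\cH_{(r+2l)/\sqrt{2k}}$.
\end{prop}

\pf
Since $\alpha_s=\alpha_{s+1}^+$, the sequence
$(\beta_1,\ldots,\beta_s,\alpha_{s+1},\alpha_{s+2},\ldots)$ is a path exactly when
$(\beta_1,\ldots,\beta_s)$ is admissible over $\alpha_s$. By Proposition \ref{FIN},
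the vectors (\ref{INF}) of these paths form a basis of $B_s(\alpha_s)$. The bases
are nested, so by Proposition \ref{EXH} their union is a basis of $L_{\alpha_0}$.
Now use (\ref{LA}) and Proposition \ref{ID}.
\epf

\noindent{\it Remark.}\quad
Put $h_j=\min(a_j,k-a_{j+1})$, and let $\bar h_j$ be its ground state value. A path
amounts to a sequence $(a_j)$ with tail $(\bar a_j)$, together with arbitrary
integers $m_j=h_j-n_j+n_{j+1}-k\ge0$, almost all zero. The degree of its vector is
$\sum_j(\bar n_j-n_j)=\sum_jj(m_j+\bar h_j-h_j)$. Summing over the $m_j$ gives
$\prod_{j\ge1}(1-q^j)^{-1}$, the character of the Fock space. What remains is
\[
\mathrm{tr}_{\pi_r}\bigl(q^{\deg}w^{H_0}\bigr)
=\sum_{(a_j)}q^{\sum_jj(\bar h_j-h_j)}\,w^{\,r-2\sum_j(a_j-\bar a_j)} .
\]
This is the $\slh$ case of the formula of \cite{DJKMO}, which was an input to the
original proof.

\end{document}
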